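# Relaxation time of the squeeze-driven Kerr oscillator: quasi-spin resonances and the exact prefactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the relaxation time $T_X$ of the squeeze-driven Kerr oscillator with linear dissipation at zero temperature, in the limit of large squeezing $\xi$, for every fixed detuning $\eta$ and loss rate $\kappa>0$. In units of the Kerr coefficient we prove that
$$1/T_X\sim 8\,\Upsilon(\kappa)\,|\Gamma(-\eta/2-\mathrm i\kappa/4)|^{-2}\,\xi^{-\eta}\,\mathrm e^{-2\xi}.$$
The Gamma function gives the height and width of the resonances at even $\eta$ found numerically by Iachello, Coane and Venkatraman. The factor $\Upsilon<1$, which we obtain in closed form, is missed by the Kramers approximation. For all values of the squeezing we also show that Liouvillian eigenvalues with $\mathrm{Re}\,\lambda>-\kappa/2$ are real, and we derive an explicit non-asymptotic lower bound on $T_X$.

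## 1. Introduction

Algebraic methods give the spectrum of an open system when its Liouvillian has a dynamic symmetry. It is much less clear what they can say once a strong drive breaks that symmetry. The squeeze-driven Kerr oscillator is a natural test case, because its slowest relaxation time $T_X$ is the bit-flip time of the Kerr-cat qubit.

The Kerr Hamiltonian has a quasi-spin symmetry $su(2)$ at integer values of the detuning $\eta=\omega/K$ [2]. At even $\eta$ its degeneracies survive the squeezing $\xi=\varepsilon_2/K$ [3,4]. Iachello, Coane and Venkatraman [1] extended the symmetry to the Liouvillian at $\xi=0$. For $\xi\ne0$ they found numerically that $T_X$ peaks at even $\eta$, and they attributed the peaks to the quasi-spin.

Several approximate theories of $T_X$ exist. Rate equations describe weak damping [3,5]. Carde et al [6] obtained the exponent from an instanton calculation, leaving the prefactor as a fit parameter. Noachtar and Clerk [7] conjectured that such exponents can be read off from a purification of the steady state. Following [8], Mylnikov et al [9] obtained a prefactor from the Kramers approximation in the presence of two-photon loss, but it does not contain the resonances. Kramers turnover in noise-activated switching was studied in [10]. The closest rigorous result we know is that of Liang and Robin [11]. It is an exponentially small upper bound on the rate of a dissipative cat qubit with weak one-photon loss and no Kerr term or detuning.

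The key result of this article is a proof of the asymptotic form of $T_X$ for the model of [1], including the constant, with no assumption that the loss or the detuning is small.

Several ingredients come from earlier work. The matrix $\Psi$ below is the coherent-absorber solution for the steady state, and its intertwining relations express hidden time-reversal symmetry [12,13]. Its connection with bistability at even $\eta$ was noted in [13]. The use of an indefinite form to show that slow eigenvalues are real follows [14], and Lemma 3 is an estimate of the type used in hypocoercivity [15]. Treating returns to the barrier by a Wiener–Hopf factorization is the idea of Mel'nikov and Meshkov [16].

Section 2 states the results and reduces the Liouvillian to a two-boson operator. Section 3 describes the quasi-spin structure of that operator and treats finite squeezing. Section 4 proves the asymptotic formula, section 5 discusses it, and section 6 concludes.

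## 2. Spectral theory of the squeezed Kerr oscillator

### 2.1. Theoretical framework

We set $K=1$, so that our $\kappa$ is the ratio $\zeta$ of [1]. For $\eta\in\mathbb R$ and $\xi,\kappa>0$, let
$$H=-\eta\,a^\dagger a+a^{\dagger2}a^2-\xi(a^{\dagger2}+a^2),\qquad H_e=H-\tfrac{\mathrm i\kappa}{2}a^\dagger a,$$
$$\mathcal L\rho=-\mathrm i(H_e\rho-\rho H_e^\dagger)+\kappa\,a\rho a^\dagger .\tag{1}$$
The Fock space is not truncated. Eigenmatrices are required to be *rapidly decreasing*, meaning that their Fock components decay faster than any power. The relaxation time is defined by
$$1/T_X=\inf\{-\mathrm{Re}\,\lambda:\ \lambda\neq0\text{ is an eigenvalue of }\mathcal L\}.$$

Inner products are antilinear in the first argument, and a bar denotes complex conjugation in the Fock basis. We fix a real smooth cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.

### 2.2. Results

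With $(x)_k$ the Pochhammer symbol, define
$$\nu=-\frac\eta2-\frac{\mathrm i\kappa}4,\qquad \Sigma=\frac14\sum_{k\ge0}\frac{k!\,\xi^{2k}}{(3/2)_k\,|(\nu)_{k+1}|^2},\tag{2}$$
$$\Upsilon(\kappa)=\exp\left\{\frac1\pi\int_0^\infty\frac{\mathrm d\tau}{\cosh\tau}\,\ln\frac{\tanh\left[\frac\kappa2\left(\frac\pi2-\frac{\tau}{\sinh\tau}\right)\right]}{\tanh\left[\frac\kappa2\left(\frac\pi2+\frac{\tau}{\sinh\tau}\right)\right]}\right\}.\tag{3}$$

**Theorem 1.** For all $\eta\in\mathbb R$ and $\xi,\kappa>0$:

(a) Every eigenvalue with $\mathrm{Re}\,\lambda>-\kappa/2$ is real and has no Jordan block. The eigenvalue $0$ is simple.

(b) If $\kappa^2\Sigma>4$, then
$$T_X\ge\frac{\kappa\Sigma}{2}\left(1+\sqrt{1-\frac{4}{\kappa^2\Sigma}}\right).\tag{4}$$

**Theorem 2.** Let $(\eta,\kappa)$ range over a compact subset of $\mathbb R\times(0,\infty)$. There is a constant $c_0>0$ such that, for all large $\xi$, the half-plane $\mathrm{Re}\,\lambda>-c_0$ contains exactly two eigenvalues, $0$ and $-1/T_X$, both simple. As $\xi\to\infty$, uniformly on that set,
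$$T_X=\frac{2\xi\Sigma}{\Upsilon(\kappa)}\,(1+o(1))=\frac{|\Gamma(\nu)|^2}{8\,\Upsilon(\kappa)}\;\xi^{\eta}\,\mathrm e^{2\xi}\,(1+o(1)).\tag{5}$$

The two forms in (5) are equivalent by Stirling's formula. The $k$th term of $\Sigma$ is asymptotic to $\frac{\sqrt\pi}{8}|\Gamma(\nu)|^2k^{\eta-1/2}\xi^{2k}/k!^2$. The weights $\xi^{2k}/k!^2$ concentrate at $k/\xi=1$ and sum to $I_0(2\xi)\sim\mathrm e^{2\xi}/\sqrt{4\pi\xi}$. Hence
$$\Sigma\sim\tfrac1{16}|\Gamma(\nu)|^2\xi^{\eta-1}\mathrm e^{2\xi}.\tag{6}$$

### 2.3. Two-boson form of the Liouvillian

Define a symmetric, rapidly decreasing matrix by
$$\Psi_{nm}=\frac{\mu_{n+m}}{\sqrt{n!\,m!}},\qquad \mu_{2k}=\xi^k\frac{(1/2)_k}{(\nu+1/2)_k},\qquad\mu_{2k+1}=0 .$$

**Lemma 1.** We have $a\Psi=\Psi a^\dagger$ and $H_e\Psi=\Psi H_e$. Both $\Psi$ and $\Psi^\dagger$ are injective on $\ell^2$.

*Proof*: The Bargmann kernel of $\Psi$ is $\Phi(z_1+z_2)$ with $\Phi(t)=\sum\mu_kt^k/k!$, which gives the first relation. The kernel of $[H_e,\Psi]$ is $(z_1-z_2)(t\Phi''+2\nu\Phi'-\xi t\Phi)$ at $t=z_1+z_2$. It vanishes by the choice of $\mu_k$.

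Suppose $\Psi u=0$ with $u\neq0$, and put $y(t)=\sum\mu_{2k}(t/\xi)^k$. The product of $z^{-1}y(\xi/z^2)$ with the entire function $\sum u_mz^m/\sqrt{m!}$ then has no negative Laurent coefficients. Thus $z^{-1}y(\xi/z^2)$ is meromorphic on the Riemann sphere, and $y$ is rational. But
$$t(1-t)y'+(\nu-\tfrac12-\tfrac t2)y=\nu-\tfrac12 ,$$
so the only possible finite pole is at $t=1$, and its order would be $1-\nu\notin\mathbb R$. Hence $y$ is a polynomial, contradicting $\mu_{2k}\ne0$. Finally, $\Psi^\dagger=\bar\Psi$. ∎

Lemma 1 gives
$$\mathcal L(F\Psi^\dagger)=\left[-\mathrm i(H_eF-FH_e^\dagger)+\kappa\,aFa\right]\Psi^\dagger=:-(MF)\Psi^\dagger .\tag{7}$$
Regard the row and column indices of $F$ as the occupation numbers of two bosons $a,b$, and put $N=n_a+n_b$. Then
$$M=\mathrm i(H_a-H_b)+\tfrac\kappa2N-\kappa\,ab^\dagger .\tag{8}$$
The jump term $ab$ of $\mathcal L$ has been replaced by the $su(2)$ generator $ab^\dagger$. The following lemma, proved in Appendix A, shows that no eigenvalue is gained or lost.

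**Lemma 2.** The map $F\mapsto F\Psi^\dagger$ is a bijection from the $\ell^2$ kernel of $M+\lambda$ onto the eigenspace of $\mathcal L$ for $\lambda$. Every vector in the $\ell^2$ kernel of $M^\dagger+\bar\lambda$ has the form $X\Psi$, where $X$ is polynomially bounded and $\mathcal L^\dagger X=\bar\lambda X$. Finitely supported vectors form a core for $M$ on its maximal domain.

## 3. Quasi-spin structure at finite squeezing

### 3.1. Ladder form and quasi-spin resonance

Let $c=(a+b)/\sqrt2$ and $d=(a-b)/\sqrt2$, with Fock states $|n,k\rangle$. Since
$$H_a-H_b=(c^\dagger d+d^\dagger c)(N-1-\eta)-2\xi(c^\dagger d^\dagger+cd),$$
equation (8) becomes
$$M=\kappa\,n_d+\mathrm i(B+B^\dagger),\qquad B=d^\dagger A_{n_d},\qquad A_k=(n_c+k+2\nu)c-2\xi c^\dagger .\tag{9}$$
The operator $M$ preserves the parity of $N$, which defines an even and an odd sector. With $S=(-1)^{n_d}$,
$$\mathrm{Re}\langle v,Mv\rangle=\kappa\langle v,n_dv\rangle,\qquad\langle Sv,Mv'\rangle=\langle SMv,v'\rangle .\tag{10}$$
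By Lemma 2 these identities hold on the maximal domain. We write $v_k$ for the component of $v$ with $n_d=k$.

The recursion
$$(A_0u)_n=(n+2\nu)\sqrt{n+1}\,u_{n+1}-2\xi\sqrt n\,u_{n-1}=0,\qquad n\ge1,\tag{11}$$
has an even solution $\psi_+$ and an odd solution $\psi_-$, both rapidly decreasing. We place them at $n_d=0$ and normalize
$$(\psi_-)_{2k+1}=\frac{\xi^k}{2(\nu)_{k+1}}\sqrt{\frac{k!}{(3/2)_k}} .$$
With $e_1=|0,1\rangle$, this gives
$$M\psi_+=0,\qquad M\psi_-=\mathrm ie_1,\qquad M^\dagger\psi_-=-\mathrm ie_1,\qquad\|\psi_-\|^2=\Sigma .\tag{12}$$

The states of given $N$ form an $su(2)$ multiplet of spin $N/2$. To enter this multiplet, the recursion (11) divides by $N-1-\eta-\mathrm i\kappa/2$. The denominator is resonant when $N/2$ equals the quasi-spin $j=(\eta+1)/2$ of [1,2]. Since $\psi_-$ contains only half-integer spins, it is resonantly enhanced at $\eta=0,2,4,\dots$, for every $\xi$.

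### 3.2. Proof of Theorem 1

(a) Let $Mv=\gamma v$ with $\|v\|=1$ and $\mathrm{Re}\,\gamma<\kappa/2$. From $S\ge1-2n_d$ and (10),
$$\langle Sv,v\rangle\ge1-2\,\mathrm{Re}\,\gamma/\kappa>0 .$$
Since $\langle Sv,Mv\rangle$ is real, $\gamma$ is real.

By Lemma 2, $Sv=X\Psi$ for a left eigenmatrix $X$ of $\mathcal L$. Then $\mathrm{Tr}(X^\dagger v\Psi^\dagger)=\langle Sv,v\rangle\ne0$, so $v\Psi^\dagger$ is not in the range of $\mathcal L+\gamma$. This excludes a Jordan block.

If $\gamma=0$, then $v=v_0$ by (10), and $A_0v_0=0$. Hence $v$ is a multiple of $\psi_+$.

(b) Truncate the odd sector to $N\le L$, with $L$ odd. Let $M'$ be the block with $n_d\ge1$, and let $A$ be the block of $B$ from $n_d=0$ to $n_d=1$. A real number $\gamma<\kappa$ is an eigenvalue of the truncation exactly when it is an eigenvalue of the Schur complement $A^\dagger(M'-\gamma)^{-1}A$.

By (10), this matrix is Hermitian and lies between $0$ and $A^\dagger A/(\kappa-\gamma)$. Testing with the truncation of $\psi_-$, of squared norm $\Sigma_L$, shows that its lowest eigenvalue is at most $1/[(\kappa-\gamma)\Sigma_L]$. For large $L$, continuity in $\gamma$ therefore gives a normalized eigenvector $v$ of the truncation with
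$$0\le\gamma\le\tfrac12\left(\kappa-\sqrt{\kappa^2-4/\Sigma_L}\right).\tag{13}$$

These eigenvectors are precompact as $L\to\infty$. To see this, put
$$X=c^\dagger d+d^\dagger c,\qquad Y=(c^\dagger d-d^\dagger c)(N+1)^{-1/2}.$$
The matrix $M-\mathrm iX(N+1)$ is banded with entries $O(N+1)$. Dividing the eigenvalue equation by $N+1$ thus bounds $\|Xv\|$ independently of $L$. Also $\langle v,n_dv\rangle\le\frac12$, which bounds $\|Yv\|$. The $su(2)$ relation $[X,Y]=-2(N-2n_d)(N+1)^{-1/2}$ now bounds $\langle v,\sqrt N\,v\rangle$.

A subsequence therefore converges to an odd eigenvector of $M$, which obeys (13) with $\Sigma$ in place of $\Sigma_L$. Its eigenvalue is nonzero by (a), and (4) follows. ∎

## 4. Relaxation time at large squeezing

In this section $\xi$ is large, and constants $C$ are uniform in $\xi$ and on the compact set of Theorem 2.

### 4.1. Isolation of the slow eigenvalue

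**Lemma 3.** Let $Mv=\gamma v$, with $\|v\|=1$, $0\le\gamma<\kappa/2$ and $v$ of parity $\pm$. Write $v=\alpha\psi_\pm+v^\perp$ with $v^\perp\perp\psi_\pm$. Then
$$\|(n_d+1)^{1/2}v^\perp\|^2\le C\gamma .\tag{14}$$

*Proof*: Since $\langle v,n_dv\rangle=\gamma/\kappa$, it suffices to show that $u=v_0-\sqrt2v_2$ lies within $C(\|v_1\|+\|v_2\|)$ of a multiple of $\psi_\pm$. The eigenvalue equation at $n_d=1$ reads
$$A_0u=\mathrm i(\kappa-\gamma)v_1-\sqrt2\left[(n_c+2\nu-2\xi)c+(n_c+2\bar\nu-2\xi)c^\dagger\right]v_2 .$$
Thus $|(A_0u)_n|\le\sqrt{n+1}\,(|n-2\xi|+\sqrt\xi)\,y_n$ for a sequence with $\|y\|\le C(\|v_1\|+\|v_2\|)$.

Choose $n_0$ of the given parity with $|n_0-2\xi|\le1$. Subtract a multiple of $\psi_\pm$ from $u$ so that $u_{n_0}=0$. This does not change $(A_0u)_n$ for $n\ge1$.

Now solve the recursion outwards from $n_0$, in either direction. Let $x_j$ be the modulus of $u$ after $j$ steps, and let $n$ be the index of the equation used in the next step. The coefficients in (11) give, in both directions,
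$$x_{j+1}\le\left[1-\tfrac12\min(1,j/\xi)+C/\xi\right]x_j+Ck_jy_n,\qquad k_j=\tfrac18\min\left(1,\frac{j+\sqrt\xi}{\xi}\right).$$
The bracket is at most $1-k_j$ for $j\ge\sqrt\xi$, and at most $(1-k_j)(1+C/\sqrt\xi)$ otherwise. The product of the extra factors is bounded, so a bounded rescaling of the $x_j$ removes them. Convexity then gives
$$x_j^2+(x_{j+1}^2-x_j^2)/k_j\le Cy_n^2 .$$
Since $x_0=0$ and $k_j\le1$ is nondecreasing, summation by parts yields $\sum x_j^2\le C\|y\|^2$. ∎

Choose $c_0<\kappa/2$ small enough. By (14), two normalized eigenvectors of the same parity with $\gamma<c_0$ can be neither orthogonal nor $S$-orthogonal. By (10), eigenvectors with different real eigenvalues are $S$-orthogonal. Each sector therefore has at most one such eigenvalue, and it is simple.

The even one is $0$. The odd one exists by (6) and (13), and satisfies
$$0<\gamma=1/T_X\le2/(\kappa\Sigma).\tag{15}$$
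This proves the first assertion of Theorem 2.

### 4.2. Evaluation of the slow eigenvalue

The prefactor follows from an approximate solution of $Mw=2\xi e_1$ whose norm is not exponentially large.

**Lemma 4.** For each $\delta>0$ there are rapidly decreasing vectors $w=w(\xi)$ with $Mw=2\xi(e_1+z)$ such that, as $\xi\to\infty$,
$$\langle e_1,w\rangle\to\Upsilon,\qquad\|w\|=O(\sqrt{\ln\xi}),\qquad\sqrt\xi\,\|(n_d+1)^{-1/2}z\|\le C\delta+o(1).$$
The constant $C$ does not depend on $\delta$.

*Proof of (5), given Lemma 4*: Let $v=\alpha\psi_-+v^\perp$ be the normalized slow eigenvector, and put $y=2\xi\gamma\Sigma$. By (10), $\langle Sv,Mu\rangle=\gamma\langle Sv,u\rangle$ for rapidly decreasing $u$.

Taking $u=\psi_-$ gives $\langle Sv,e_1\rangle=-\mathrm i\gamma\bar\alpha\Sigma$. By (12), $2\xi\langle\psi_-,z\rangle=\mathrm i\langle e_1,w\rangle$. Taking $u=w$ therefore gives the exact identity
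$$\mathrm i\bar\alpha\left(\langle e_1,w\rangle-y\right)=\gamma\langle Sv,w\rangle-2\xi\langle Sv^\perp,z\rangle .$$
By (14), $|\alpha|^2\Sigma\to1$. By (6) and (15), $\gamma\sqrt\Sigma\,\|w\|\to0$. Applying (14) to the last term, we obtain
$$|y-\Upsilon|\le(C\delta+o(1))\sqrt y+o(1).$$
Since $\delta$ is arbitrary, $y\to\Upsilon$. ∎

The rest of this section proves Lemma 4. The vector $w$ describes a wave that leaves the saddle point of $H$, travels round the separatrix, and returns attenuated.

### 4.3. Waves near the saddle point

Put $M_0=-\mathrm i(c^\dagger d^\dagger+cd)$, so that $M-2\xi M_0$ is independent of $\xi$. For $Z=t\mathrm e^{\mathrm i\varphi}$ define
$$|Z\rangle=\mathrm e^{-t^2}\sum_{n,k}\mathrm e^{\mathrm i\pi(n+k)/4}\frac{\bar Z^nZ^k}{\sqrt{n!\,k!}}|n,k\rangle,\qquad W_0G=\frac1\pi\int G(Z)\,|Z\rangle\,\mathrm d^2Z .$$
Identities in this subsection hold component by component. Integration by parts gives
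$$M_0W_0G=W_0T_0G,\qquad T_0=t\partial_t+1-\tfrac14\Delta .$$
For odd $m$, the equation $T_0(R_m\mathrm e^{\mathrm im\varphi})=0$ has the terminating solution
$$R_m(t)=\sum_{l=1,3,\dots,|m|}r_l\,t^{-l},\qquad r_1=1,\qquad r_{l+2}=\frac{m^2-l^2}{4(l+1)}\,r_l .$$
Let $O_m=\lim_{\epsilon\to0}W_0[(1-\chi(t/\epsilon))R_m\mathrm e^{\mathrm im\varphi}]$. It is supported on $n-k=m$, where $N=n+k\ge|m|$. Its components are
$$\frac{2\,\mathrm e^{\mathrm i\pi N/4}}{\sqrt{n!\,k!}}\int_0^\infty R_m(t)\,t^{N+1}\mathrm e^{-t^2}\mathrm dt .\tag{16}$$

Derivatives of the cutoff contribute $O(\epsilon^{N-|m|})$ to $M_0O_m$. Hence $M_0O_m$ is supported on the single state with $N=|m|$. By (16), its coefficient is a real multiple of $\mathrm e^{\mathrm i\pi|m|/4}$. Since $M_0$ is purely imaginary,
$$M_0(O_m+\mathrm i^{|m|}\bar O_m)=0 .\tag{17}$$
For $m=-1$ the components are $\mathrm e^{\mathrm i\pi/4}\,\mathrm i^n/\sqrt{n+1}$, so that
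$$M_0O_{-1}=\mathrm e^{\mathrm i\pi/4}e_1,\qquad\langle e_1,O_{-1}\rangle=\mathrm e^{\mathrm i\pi/4}.\tag{18}$$

### 4.4. Transport along the separatrix

For real $x$ define
$$p(x)=\frac{2\mathrm e^{\mathrm i\pi/4}x}{1+\mathrm ix^2},\qquad\omega(x)=\exp\left(\sqrt\xi\,p(x)\,a^\dagger-\frac{2\xi x^2}{1+\mathrm ix^2}\right)|0\rangle,$$
$$\Omega(x)=(1-\mathrm ix^2)^{-1/2}\,\mathrm e^{\mathrm i\eta\arctan x^2}\,\omega(x).$$
The vector $\omega(x)$ is a normalized coherent state. Put $q=\bar p$ and $D=(p')^{-1}\partial_x$. Then $\sqrt\xi\,a^\dagger\omega=(\xi q+D)\omega$, and
$$(p^2-1)q^2=p^2,\qquad(p^2-1)q=\mathrm ixp' .$$
These identities cancel the terms of order $\xi^2$ in $H_e\omega$ and leave
$$\mathrm iH_e\omega=-2\xi\left(x\partial_x+\frac{xq'}{2q}-\mathrm i\nu|p|^2\right)\omega+\mathrm i\left[(p^2-1)D^2+2\nu pD\right]\omega .\tag{19}$$

For smooth $F$ of compact support, set
$$WF=\frac{\sqrt{2\xi}}\pi\iint F(x,y)\;\Omega(x)\otimes\bar\Omega(y)\,\mathrm dx\,\mathrm dy ,$$
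where the two factors belong to the modes $a$ and $b$. Let $\bar W$ and $\bar W_0$ be the maps with complex conjugate kernels. Write $x+\mathrm iy=r\mathrm e^{\mathrm i\varphi}$. From (8) and (19), integration by parts gives exactly
$$MWF=W\left[2\xi(r\partial_r+1+\kappa V)+\mathcal P\right]F,\qquad V=\frac{|p(x)|^2+|p(y)|^2}4-\frac{p(x)p(y)}2 .\tag{20}$$
Here $\mathcal P$ is a second-order differential operator with smooth coefficients independent of $\xi$. It commutes with $(x,y)\mapsto(-x,-y)$, and its principal part at the origin is $-\Delta/4$.

Since $\bar M$ is $-M$ with $\kappa$ replaced by $-\kappa$, we also have
$$M\bar WF=\bar W\left[2\xi(-r\partial_r-1+\kappa\bar V)+\mathcal P'\right]F,\tag{21}$$
where $\mathcal P'$ is of the same type, with principal part $+\Delta/4$ at the origin.

We need two norm estimates. On each compact set, $|p(x)-p(x')|\ge|x-x'|/C$. The Gaussian overlap of coherent states and Schur's test therefore give
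$$\|WF\|\le C\|F\|_{L^2}\tag{22}$$
for $F$ supported in a fixed compact set. If $F$ is supported in the annulus $\frac14\le r\le\frac12$, then moreover
$$\|(n_d+1)^{-1/2}WF\|\le C\xi^{-1/2}\|F\|_{L^2}.\tag{23}$$
Indeed, the coherent amplitude of the mode $d$ is
$$\beta=\sqrt{2\xi}\,\mathrm e^{\mathrm i\pi/4}\frac{(x+\mathrm iy)(1-xy)}{(1+\mathrm ix^2)(1-\mathrm iy^2)},$$
so $|\beta|^2\ge\xi/C$ on the annulus. We have $(n_d+1)^{-1}=\int_0^1s^{n_d}\mathrm ds$ and
$$|\langle\beta|s^{n_d}|\beta'\rangle|=\exp\left[-\tfrac s2|\beta-\beta'|^2-\tfrac{1-s}2(|\beta|^2+|\beta'|^2)\right].$$
Hence $|\langle\beta|(n_d+1)^{-1}|\beta'\rangle|\le C\xi^{-1}\mathrm e^{-|\beta-\beta'|^2/8}$, and Schur's test gives (23). Both estimates also hold for $\bar W$.

The function
$$E(x,y)=\exp\left(-\kappa\int_0^1V(sx,sy)\frac{\mathrm ds}s\right)$$
is smooth and even, with $E=1+O(r^2)$. For any angular function $f$, the leading operator in (20) annihilates $f(\varphi)E/r$, and the leading operator in (21) annihilates $f(\varphi)/(r\bar E)$.

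Put $\sigma=\mathrm{sgn}\sin2\varphi$ and $\tau=\ln|\tan\varphi|$. The attenuation over a full passage is $\mathrm e^{-\kappa g}$, where
$$g(\varphi)=\int_0^\infty V(sx,sy)\frac{\mathrm ds}s=\frac\pi2-\sigma\frac\tau{\sinh\tau}\ \ge\ \frac\pi2-1 .\tag{24}$$
To evaluate the integral, use $\int_0^\infty|p|^2\mathrm dx/x=\pi$ and $p(\mathrm e^u)=\mathrm{sech}(u+\mathrm i\pi/4)$. A shift of contour reduces the cross term to $\int\mathrm{sech}\,u\;\mathrm{sech}(u+\tau)\,\mathrm du=2\tau/\sinh\tau$.

Finally, outgoing waves turn into incoming ones. Directly from the definition,
$$\Omega(1/x)=|x|\,\mathrm e^{\mathrm i(\pi/4+\pi\eta/2+2\xi)}\,\bar\Omega(x).$$
The phase cancels between the two modes. For $F$ supported away from the axes, it follows that
$$WF=\bar W(IF),\qquad(IF)(x,y)=F(1/x,1/y)/|xy| .\tag{25}$$
Since $V(1/x,1/y)=\bar V(x,y)$, we have $E(1/x,1/y)=\mathrm e^{-\kappa g}/\bar E(x,y)$. If $f(\varphi+\pi)=-f(\varphi)$, this gives
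$$I\left[\frac{f(\varphi)E}{r}\right]=\frac{h(\pi/2-\varphi)}{r\bar E},\qquad h=\sigma\,\mathrm e^{-\kappa g}f .\tag{26}$$

### 4.5. Matching

The function
$$\theta(\varphi)=\frac{1-\sigma\mathrm e^{-\kappa g}}{1+\sigma\mathrm e^{-\kappa g}}=\left[\tanh(\kappa g/2)\right]^{\sigma}$$
has period $\pi$, and $\ln\theta$ is real and bounded by (24). Write $\ln\theta=\sum_k\ell_k\mathrm e^{2\mathrm ik\varphi}$. The substitution $|\mathrm d\varphi|=\mathrm d\tau/(2\cosh\tau)$ shows that $\mathrm e^{\ell_0}=\Upsilon$.

Let $P=\exp(-\sum_{k>0}\ell_k\mathrm e^{2\mathrm ik\varphi})$. The real part of the exponent is $(\ell_0-\ln\theta)/2$, so $P$ and $1/P$ are boundary values of bounded analytic functions in the disc. Thus $P$ has only non-negative frequencies and mean $1$. The function $Q=\theta P=\Upsilon/\bar P$ has only non-positive frequencies and mean $\Upsilon$. The functions defined by
$$f+h=\mathrm e^{-\mathrm i(\varphi+\pi/4)}P,\qquad f-h=\mathrm e^{-\mathrm i(\varphi+\pi/4)}Q\tag{27}$$
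then satisfy the transport condition $h=\sigma\mathrm e^{-\kappa g}f$ of (26).

Given $\delta$, replace $P$ and $Q$ in (27) by sufficiently long partial Fourier sums. From now on $f=\sum f_m\mathrm e^{\mathrm im\varphi}$ and $h=\sum h_m\mathrm e^{\mathrm im\varphi}$ denote the resulting trigonometric polynomials, which contain only odd $m$. We can choose a smooth $\tilde f$ that vanishes near the axes and obeys $\tilde f(\varphi+\pi)=-\tilde f(\varphi)$, such that, with $\tilde h=\sigma\mathrm e^{-\kappa g}\tilde f$,
$$\|f-\tilde f\|_{L^2}+\|h-\tilde h\|_{L^2}<\delta .\tag{28}$$

By (27), $h_m=f_m$ for $m\ge1$ and $h_m=-f_m$ for $m\le-3$. Define the finite sum $U=\sum_m(f_mO_m+\mathrm i^mh_m\bar O_m)$. Equations (17) and (18) give
$$M_0U=\mathrm e^{\mathrm i\pi/4}(f_{-1}+h_{-1})\,e_1=e_1,\qquad\langle e_1,U\rangle=\mathrm e^{\mathrm i\pi/4}(f_{-1}-h_{-1})=\Upsilon .\tag{29}$$

### 4.6. Proof of Lemma 4

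In this subsection the $O(\cdot)$ terms may depend on $\delta$. Put
$$G_{\rm out}=(1-\chi(t))\sum f_mR_m\mathrm e^{\mathrm im\varphi},\qquad G_{\rm in}=(1-\chi(t))\sum h_mR_m\mathrm e^{\mathrm im(\pi/2-\varphi)} .$$
The vector $u_0=U-W_0G_{\rm out}-\bar W_0G_{\rm in}$ is independent of $\xi$. It is rapidly decreasing, since its components are given by (16) with a factor $\chi(t)$ inserted.

Write $G^\xi(x,y)=\sqrt{2\xi}\,G(\sqrt{2\xi}(x+\mathrm iy))$, and let $r'=r/|xy|$ be the radius of the point $(1/x,1/y)$. Define
$$w=u_0+w_{\rm out}+w_{\rm in}+w_{\rm mid},$$
$$w_{\rm out}=W[\chi(r)EG^\xi_{\rm out}],\qquad w_{\rm in}=\bar W[\chi(r)G^\xi_{\rm in}/\bar E],\qquad w_{\rm mid}=W\left[(1-\chi(r)-\chi(r'))\tilde fE/r\right].$$
All three amplitudes are smooth and compactly supported, so $w$ is rapidly decreasing. They are $O(1/r)$ and vanish for $r\le1/(4\sqrt{2\xi})$, so (22) gives $\|w\|=O(\sqrt{\ln\xi})$.

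For bounded $Z=\sqrt{2\xi}(x+\mathrm iy)$, expansion of the definitions gives
$$\Omega(x)\otimes\bar\Omega(y)=|Z\rangle+O(1/\xi)\tag{30}$$
in norm. For $r\le\frac12$, the overlap of the left side with $e_1$ is at most $C|Z|\mathrm e^{-|Z|^2/C}$. The overlap of $w_{\rm mid}$ with $e_1$ is exponentially small. Dominated convergence and (29) therefore give $\langle e_1,w\rangle\to\langle e_1,U\rangle=\Upsilon$.

It remains to compute the residual. By the symmetry of $\mathcal P$ and $E$,
$$E^{-1}\mathcal PE=-\tfrac14\Delta+O(r^2)\partial^2+O(r)\partial+O(1).$$
Since $\partial^jG^\xi_{\rm out}=O(r^{-1-j})$, the last three terms map $\chi G^\xi_{\rm out}$ to a function of $L^2$ norm $O(\sqrt{\ln\xi})$. On the annulus, $rG^\xi_{\rm out}=f+O(1/\xi)$. Thus (20) and (22) give
$$\frac{Mw_{\rm out}}{2\xi}=W[E\,(T_0G_{\rm out})^\xi]+W[\chi'(r)Ef]+O\!\left(\frac{\sqrt{\ln\xi}}{\xi}\right).$$
The function $T_0G_{\rm out}$ has compact support. By (30), the first term is therefore $M_0W_0G_{\rm out}+O(1/\xi)$. In the same way, (21) gives
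$$\frac{Mw_{\rm in}}{2\xi}=M_0\bar W_0G_{\rm in}-\bar W\left[\chi'(r)\,h(\tfrac\pi2-\varphi)/\bar E\right]+O\!\left(\frac{\sqrt{\ln\xi}}{\xi}\right).$$
For the middle term, use $r\partial_r\chi(r')=-r'\chi'(r')$ together with (25) and (26):
$$\frac{Mw_{\rm mid}}{2\xi}=-W[\chi'(r)E\tilde f]+\bar W\left[\chi'(r)\,\tilde h(\tfrac\pi2-\varphi)/\bar E\right]+O(1/\xi).$$
Lastly, $Mu_0/(2\xi)=M_0u_0+O(1/\xi)$.

The terms containing $M_0$ add up to $M_0U=e_1$. Hence
$$z=W[\chi'E\,(f-\tilde f)]-\bar W\left[\chi'\,(h-\tilde h)(\tfrac\pi2-\varphi)/\bar E\right]+O(\xi^{-1}\sqrt{\ln\xi}).$$
Both amplitudes are supported in the annulus, so (23) and (28) give the required bound on $z$. ∎

The functions $f,h,\tilde f$ do not depend on $\eta$. A choice made at one value of $\kappa$ still satisfies (28) at nearby values, and $\Upsilon$ is continuous. A finite cover of the compact set therefore gives the uniformity in Theorem 2, whose proof is now complete.

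## 5. Dependence on detuning and dissipation

The reflection formula for $\Gamma$ turns (5) into
$$\frac1{T_X}\sim\frac{8\,\Upsilon(\kappa)}{\pi^2}\left|\Gamma\!\left(1+\frac\eta2+\frac{\mathrm i\kappa}4\right)\right|^2\left[\sin^2\frac{\pi\eta}2+\sinh^2\frac{\pi\kappa}4\right]\xi^{-\eta}\,\mathrm e^{-2\xi}.\tag{31}$$

For $\eta\ge-1$, all of the resonant structure is in the square bracket. At small $\kappa$ it multiplies the smooth envelope of $T_X$ by Lorentzian peaks of half-width $\kappa/2$ at $\eta=0,2,4,\dots$. Relative to this envelope, even detunings are favoured over odd ones by the factor $\coth^2(\pi\kappa/4)$. This is about $163$ for the value $\kappa=0.1$ used in [1]. The quasi-spin resonance thus changes the prefactor, while the exponent $2\xi$ is the same on and off resonance.

The factor $\Upsilon$ does not depend on $\eta$. The ratio of hyperbolic tangents in (3) increases with $\kappa$, from the ratio of their arguments to $1$. Hence $\Upsilon$ is increasing, tends to $1$ as $\kappa\to\infty$, and obeys
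$$\sqrt{\frac{\pi-2}{\pi+2}}<\Upsilon(\kappa)<1 .$$

The Kramers approximation amounts to discarding the returning wave $h$, which replaces $\Upsilon$ by $1$. The remaining prefactor $8/|\Gamma(\nu)|^2$ is close to $2\eta^2+\kappa^2/2$ for small $\eta$ and $\kappa$. Its first term agrees with the small-detuning expression proposed in [9], evaluated at zero two-photon loss. Theorem 2 shows that, with linear dissipation alone, this approximation overestimates the asymptotic rate at every finite $\kappa$. Unlike the classical depopulation factor of [16], $\Upsilon$ does not vanish as $\kappa\to0$.

## 6. Summary and conclusions

We have shown that the Liouvillian of the squeeze-driven Kerr oscillator has the same eigenvalues as a two-boson operator whose dissipative part is a number operator. In this form the slow eigenvalues are seen to be real, and the quasi-spin of [1,2] appears at any squeezing as a resonance of half-integer multiplets. This leads to the bound (4) and to the asymptotic law (5) with its exact constant.

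The law (5) holds at zero temperature, with $\xi\to\infty$ at fixed $\eta$ and $\kappa$. We have not estimated its rate of convergence, and we do not claim uniformity as $\kappa\to0$. Extensions to quadratic dissipation, to detunings of order $\xi$ and to non-zero temperature remain open.

## Appendix A. Proof of Lemma 2

Both $\mathcal L$ and $-M$ have the form
$$\mathcal K=-\mathrm i(H_a-H_b)-\tfrac\kappa2N+\kappa\,a\,b^\sharp,$$
with $b^\sharp=b$ and $b^\sharp=b^\dagger$ respectively. In this appendix, $O_k$ denotes an operator on mode $a$ such that $(n_a+1)^tO_k(n_a+1)^{-t-k}$ is bounded for every real $t$.

Let $\Lambda=H_a+\text{const}\ge1$. Since $\Lambda=(n_a+1)^2+O_1$, the power $\Lambda^s$ is of type $O_{2s}$ for every integer $s$. Let $\mathcal H_s$ be the space with norm $\|\Lambda^sF\|$, which is equivalent to $\|(n_a+1)^{2s}F\|$.

*Core.* The terms of $\mathcal K$ that change $N$ have entries $O(N+1)$. The commutator $[\mathcal K,\chi(N/L)]$ is therefore uniformly bounded on $\mathcal H_s$ and tends strongly to zero as $L\to\infty$. So finitely supported vectors form a core for the maximal realizations of $\mathcal K$ and $\mathcal K^\dagger$ on every $\mathcal H_s$.

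*Fredholm property.* Put $Y=a^\dagger-b^\sharp$. Expanding $Y^\dagger Y$ gives $\mathrm{Re}\,\mathcal K\le\kappa-\frac\kappa2Y^\dagger Y$. For $s\ge1$, the operator $\Lambda^s-n_a^{2s}$ is a polynomial of degree at most $4s-2$ in $a,a^\dagger$. Consequently
$$\Lambda^sa\Lambda^{-s}=a-2s(n_a+1)^{-1}a+O_{-3/2},\qquad\Lambda^sn_a\Lambda^{-s}=n_a+O_{-1}.$$
Substituting $b^\sharp=a^\dagger-Y$ in the correction terms gives
$$\mathcal K_s:=\Lambda^s\mathcal K\Lambda^{-s}=\mathcal K-2s\kappa+O_{-1/2}Y+O_{-1}.$$
For rapidly decreasing $u$, with $u'=(n_a+1)^{-1/2}u$, it follows that
$$\mathrm{Re}\langle u,\mathcal K_su\rangle\le(1-2s)\kappa\|u\|^2-\tfrac\kappa4\|Yu\|^2+C_s\|u'\|^2 .$$

Now $\|au'\|\le\|u\|$ and $\|b^\sharp u'\|\le\|u\|+\|Yu\|$, so $\|N^{1/2}u'\|^2\le3(\|u\|^2+\|Yu\|^2)$. Let $\Pi_L$ project onto $N\le L$. For large $L$, the part of $u'$ with $N>L$ can be absorbed, and
$$\mathrm{Re}\langle u,(\mathcal K_s-C_s\Pi_L)u\rangle\le(2-2s)\kappa\|u\|^2 .$$
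Suppose $\mathrm{Re}\,\lambda>(2-2s)\kappa$. By the core property, $\mathcal K_s-C_s\Pi_L-\lambda$ and its adjoint are both bounded below, so this operator is invertible. Since $\Pi_L$ has finite rank, $\mathcal K-\lambda$ is Fredholm of index zero on $\mathcal H_s$. Thus, for every $\lambda$ and all large $s$,
$$\dim\ker_{\mathcal H_s}(\mathcal K-\lambda)=\dim\ker_{\mathcal H_{-s}}(\mathcal K^\dagger-\bar\lambda)<\infty .\tag{A.1}$$

*Comparison of kernels.* By (7) and Lemma 1, the map $F\mapsto F\Psi^\dagger$ injects $\ker_{\mathcal H_s}(M+\lambda)$ into $\ker_{\mathcal H_s}(\mathcal L-\lambda)$. By the adjoint relation, $X\mapsto X\Psi$ injects $\ker_{\mathcal H_{-s}}(\mathcal L^\dagger-\bar\lambda)$ into $\ker_{\mathcal H_{-s}}(M^\dagger+\bar\lambda)$. By (A.1), all four dimensions agree, so both maps are bijections.

Let $k_s(\lambda)=\dim\ker_{\mathcal H_s}(M+\lambda)$. Since $M^\dagger=SMS$ and $\mathcal H_s\subset\ell^2\subset\mathcal H_{-s}$, equation (A.1) gives
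$$k_s(\lambda)\le k_0(\lambda)\le k_s(\bar\lambda)\le k_0(\bar\lambda)\le k_s(\lambda).$$
Every $\ell^2$ eigenvector $F$ of $M$ therefore lies in all $\mathcal H_s$, and $F\Psi^\dagger$ is rapidly decreasing in both indices. Conversely, every rapidly decreasing eigenmatrix of $\mathcal L$ lies in $\mathcal H_s$ and so has this form. ∎

## References

[1] Iachello F, Coane C V and Venkatraman J 2024 Symmetries of Liouvillians of squeeze-driven parametric oscillators, arXiv:2409.10744

[2] Iachello F, Cortiñas R G, Pérez-Bernal F and Santos L F 2023 Symmetries of the squeeze-driven Kerr oscillator, arXiv:2310.09245

[3] Marthaler M and Dykman M I 2006 *Phys. Rev. A* **73** 042108; 2007 *Phys. Rev. A* **76** 010102

[4] Venkatraman J, Cortiñas R G, Frattini N E, Xiao X and Devoret M H 2022 arXiv:2211.04605; Ruiz D, Gautier R, Guillaud J and Mirrahimi M 2022 arXiv:2211.03689

[5] Su Q, Cortiñas R G, Venkatraman J and Puri S 2025 arXiv:2501.00209; Boneß D K J, Belzig W and Dykman M I 2025 arXiv:2501.07562

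[6] Carde L, Gautier R, Didier N, Petrescu A, Cohen J and McDonald A 2026 *Phys. Rev. Lett.* **136** 100402

[7] Noachtar D D and Clerk A A 2026 Exact metastability in a class of driven-dissipative quantum many-body systems, arXiv:2606.07736

[8] Kinsler P and Drummond P D 1991 *Phys. Rev. A* **43** 6194

[9] Mylnikov V Yu, Potashin S O, Ukhtary M S and Sokolovskii G S 2025 Switching rates in Kerr resonator with two-photon dissipation and driving, arXiv:2511.13308

[10] Boneß D K J, Margiani G, Belzig W, Eichler A and Zilberberg O 2026 Nonequilibrium Kramers turnover in a Kerr parametric oscillator, arXiv:2604.19527

[11] Liang R and Robin R 2026 Exponential suppression of bit-flip errors in dissipative cat qubits, arXiv:2611.01296

[12] Stannigel K, Rabl P and Zoller P 2012 *New J. Phys.* **14** 063014

[13] Roberts D and Clerk A A 2020 *Phys. Rev. X* **10** 021022; Roberts D, Lingenfelter A and Clerk A A 2021 *PRX Quantum* **2** 020336

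[14] Hérau F, Hitrik M and Sjöstrand J 2011 *J. Inst. Math. Jussieu* **10** 567

[15] Dolbeault J, Mouhot C and Schmeiser C 2015 *Trans. Amer. Math. Soc.* **367** 3807

[16] Mel'nikov V I and Meshkov S V 1986 *J. Chem. Phys.* **85** 1018; Mel'nikov V I 1991 *Phys. Rep.* **209** 1
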